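# OPEN GRAVITATIONAL MONOPOLES WITH OPTIMAL DECAY

Claude

*Autonomous unpublished manuscript*

**Abstract.** Connes, Damour and Fayet showed how to grow aspherical bodies of uniform density that gravitate exactly as point masses. When the cavity is open at both ends, as Equivalence Principle tests require, their bodies have exponentially decreasing tails. We prove that the tails can be made doubly exponentially small, and we find the exact limit. Prescribe a cavity with cylindrical ends of unit radius, a center of mass inside it, a volume, and a nondecreasing function $p$. A homogeneous monopole with these data, whose mass in $|z|>\ell$ is $O(e^{-p(\ell)})$, exists if and only if $\int^\infty p(\ell)\,e^{-\pi\ell/2}d\ell<\infty$. The same holds for bodies gravitationally similar to any given inner mass. For a body confined between two coaxial cylinders, such decay is possible exactly when the ratio of the radii exceeds $j_2/j_1\simeq2.295$, where $j_1,j_2$ are the first zeros of the Bessel function $J_0$. For finite bodies of half-length $\ell$, the highest order through which all multipole moments can be cancelled is $e^{\pi\ell/2+O(\log\ell)}$.

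## 1. INTRODUCTION.

Space tests of the Equivalence Principle compare the accelerations of two nested masses [1,2]. If the two masses have different reduced multipole moments, nearby matter accelerates them differently and imitates the signal. One therefore wants the outer mass to have the same external field as the inner one, for instance that of a point. The outer mass must also be open, so that the inner one can be reached.

Following numerical work of Barrett [3], Connes, Damour and Fayet [4] constructed homogeneous aspherical "monopoles" by thickening a surface in proportion to its harmonic measure. Their free parameters are the surface, the center and the volume. Their bounded monopoles have sealed cavities, so they also considered unbounded ones built around a cylinder. For a thin cylinder of unit radius they found a density decreasing as $e^{-j_1|z|}$, with $j_1\simeq2.405$, and they expected this exponent to survive thickening. Truncation then gives finite bodies that are monopoles to exponential accuracy.

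For bounded surfaces, outward growth is covered rigorously by the theory of quadrature domains and partial balayage [5–7], and its free boundaries are generically smooth [8]. For open cavities we know of no improvement on the exponential rate. Practical designs cancel or match only a few low moments [1,2].

Here we keep the three free parameters of Ref. [4] and the exact monopole property, and replace the exponential rate by the best possible one. For example, the mass beyond $|z|=\ell$ can be $O(\exp(-e^{\pi\ell/2}/\ell^2))$, whereas no positive distribution achieves $O(\exp(-e^{\pi\ell/2}/\ell))$.

The doubly exponential scale is classical for harmonic functions in a cylinder. It appears in the Phragmén–Lindelöf theorems of Evgrafov and Chegis, Arshon and Evgrafov, Leont'ev, and Yarmukhamedov [9–12], and our Lemma 3 is a variant of the Carleman kernels of that subject. Those theorems assume two-sided bounds on a function and its normal derivative. By duality they concern single and double layers of both signs. Matter is positive, so we need an estimate under a *one-sided* bound. This is the main new step (Lemma 4), and it produces the threshold $j_2/j_1$. To pass from positive measures to homogeneous bodies we use the thickening idea of Ref. [4], in the form of partial balayage.

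Section 2 states the results for exact monopoles and proves the inexistence statements. Section 3 gives the construction, Section 4 treats finite bodies, and Section 5 discusses the physical consequences.

## 2. Definitions of open monopoles and inexistence of those decaying too fast.

### 2.1 Definitions and results.

We work in $\mathbb R^3$ and write $x=(y,z)$, $\rho=|y|$ and $\alpha=\pi/2$. The potential of a measure is $U_\mu(x)=\int d\mu(x')/|x-x'|$, and $U_B$ is that of the indicator function $\chi_B$. The letters $C,c$ denote positive constants that may change from line to line.

The *cavity* $\Omega$ is a domain lying on one side of a smooth connected surface $\Sigma=\partial\Omega$. It coincides with $\{\rho<1\}$ outside a ball $\{|x|<\Lambda_0\}$. The *source* $\nu$ is a probability measure with compact support in $\Omega\cap\{|x|<\Lambda_0\}$.

A *copy* of $\nu$ is a probability measure $\mu$, supported in some cylinder $\{\rho\le\rho_0\}$, such that
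$$\mu(\Omega)=0,\qquad U_\mu=U_\nu\quad\text{for }\rho>\rho_0 .$$
We may assume $\rho_0\ge\Lambda_0$. A copy of a point mass is an *open monopole*. The *tail* of $\mu$ is $m(\ell)=\mu\{|z|>\ell\}$. A nondecreasing function $p\ge0$ on $[0,\infty)$ is *admissible* if
$$\int_0^\infty p(\ell)\,e^{-\alpha\ell}\,d\ell<\infty. \tag{1}$$

**Theorem 1.** *Given $\Omega$, $\nu$, $M>0$ and a nondecreasing $p\ge0$, the following are equivalent.*

*(i) $p$ is admissible.*

*(ii) Some copy of $\nu$ has tail $O(e^{-p(\ell)})$.*

*(iii) There is a connected open set $B$ of volume $M$, having $\Omega$ as a component of $\mathbb R^3\setminus\overline B$, such that $\chi_B/M$ is a copy of $\nu$ with tail $O(e^{-p(\ell)})$.*

*In (iii) one can arrange that $1<\rho<1+Ce^{-|z|}$ on $B$ for large $|z|$, that $U_B=MU_\nu$ throughout the exterior of $B$, and that all multipole moments of $\chi_B/M$ converge absolutely and equal those of $\nu$.*

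*If the cavity of $B$ is only required to contain $\Omega$ and to lie within a prescribed distance $\delta>0$ of it, then for almost every $M$ one can also make $\partial B$ real analytic.*

Here "exterior" means the component of $\mathbb R^3\setminus\overline B$ that contains the points with large $\rho$.

**Theorem 2.** *Let $\Omega=\{\rho<1\}$ and $a>1$.*

*(a) If $a>j_2/j_1$, there is $M_0(a)>0$ such that, for $M\le M_0$ and every admissible $p$, the bodies of Theorem 1 can be taken inside $\{1<\rho<a\}$.*

*(b) If $a\le j_2/j_1$, every copy of $\nu$ supported in $\{1\le\rho\le a\}$ has $\int e^{j_1z}d\mu=\infty$. In particular, its tail is not $O(e^{-k\ell})$ for any $k>j_1$.*

Thus the exponent found in Ref. [4] is optimal for thin walls, and only for them.

### 2.2 Necessity of condition (1).

Let $\mu$ be any probability measure with $\mu(\Omega)=0$, and put $V=U_\nu-U_\mu$. Let $N(z)$ be the $L^2$ norm of $V$ on the unit ball centered at $(0,z)$. Since $1/|x|$ is locally square integrable, $N\le C$. Set $z_1=\Lambda_0+2$.

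**Lemma 1.** *There is a constant $C$, depending only on $\Omega$ and $\nu$, such that*
$$\int_{z_1}^\infty e^{-\alpha z}\log^+\frac1{N(z)}\,dz\le C. \tag{2}$$

*Proof.* We first claim that there are $J$ and $c$, independent of $\mu$, such that some derivative $\partial^IV$ with $|I|\le J$ has modulus at least $c$ at $x_1=(0,z_1+1)$.

The potentials $U_\mu$ are harmonic in $\Omega$ and locally uniformly bounded there. If the claim failed, a limit $H$ of such potentials would be harmonic in $\Omega$ and agree with $U_\nu$ to infinite order at $x_1$. For small $t$, the set
$$O=\{x\in\Omega:\ \operatorname{dist}(x,\Sigma)>t,\ |z|<z_1\}$$
contains the support of $\nu$, and $\Omega\setminus\overline O$ is connected. Hence $H=U_\nu$ on $\Omega\setminus\overline O$. But their fluxes through $\partial O$ are $0$ and $-4\pi$. This proves the claim.

Put $f(z)=\partial^IV(0,z)$. For $z\ge z_1$, expand $V$ about $(0,z)$ in homogeneous harmonic polynomials $H_n$. By orthogonality, $|H_n|\le C(n+1)N(z)$ on the unit ball. By Markov's inequality, each derivative costs at most a factor $n^2$. Therefore $f$ extends holomorphically to a half-strip, with
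$$|f(z+it)|\le CN(z)(1-|t|)^{-2J-2},\qquad z\ge z_1,\ |t|<1 .$$

Put $\zeta=e^{\alpha(z+it)}$. In the half-plane $\operatorname{Re}\zeta\ge e^{\alpha z_1}$ we have $\alpha(1-|t|)\ge\cos\alpha t\ge1/|\zeta|$. Hence $F=\zeta^{-2J-2}f$ satisfies $|F|\le CN(\alpha^{-1}\log|\zeta|)$ there. In particular $F$ is bounded.

At $\zeta_1=e^{\alpha(z_1+1)}$ we have $|F|\ge c$, and $\log|F(\zeta_1)|$ is at most the Poisson integral of $\log|F|$ over the boundary line. On that line the Poisson measure is at least $c\,d|\zeta|/|\zeta|^2=c\alpha e^{-\alpha z}dz$. This gives (2). ∎

We also need propagation of smallness [13]. Given a domain, a nonempty subdomain $G$ and a compact subset $K$, there is $\theta\in(0,1]$ such that every harmonic function on the domain satisfies
$$\sup_K|h|\le(\sup_G|h|)^\theta(\sup|h|)^{1-\theta}.$$

**Lemma 2.** *Suppose also that $\mu$ is supported in $\{\rho\le\rho_0\}$. Put $\mathcal E_0=\sup_{\rho>\rho_0}|V|$ and $\rho_1=\rho_0+4$. For $|z|\ge\Lambda_0+\rho_1$, let $\mu_z$ be the restriction of $\mu$ to the ball of radius $\rho_1$ about $(0,z)$. Then, on the concentric ball of radius $\rho_0+1$,*
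$$|V+U_{\mu_z}|\le C\,[\mathcal E_0+m(|z|-\rho_1)]^\theta, \tag{3}$$
*where $C$ and $\theta$ depend only on $\rho_0$.*

*Proof.* On the concentric ball of radius $\rho_1-\frac12$, the function $V+U_{\mu_z}$ is harmonic and bounded by $2$. On a unit ball centered at a point with $\rho=\rho_0+2$ and height $z$, it is bounded by $\mathcal E_0+m(|z|-\rho_1)$. Apply propagation of smallness. ∎

For a copy of $\nu$ we have $\mathcal E_0=0$. The $L^2$ norm of $U_{\mu_z}$ on a unit ball is at most $Cm(z-\rho_1)$. So (3) gives $N(z)\le Cm(z-\rho_1)^\theta$ for large $z$. Inserting this in (2) proves (ii) ⇒ (i) in Theorem 1. The implication (iii) ⇒ (ii) is immediate.

### 2.3 Inexistence of fast tails for thin walls.

We prove Theorem 2(b). Suppose that $\int e^{j_1z}d\mu<\infty$, and consider the harmonic functions $h_k=J_0(k\rho)e^{kz}$. Then
$$\Phi(k)=\int h_k\,d(\nu-\mu)$$
is continuous for $0\le\operatorname{Re}k\le j_1$ and holomorphic inside this strip.

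For imaginary $k$, both $h_k$ and $\nabla h_k$ are bounded on $\{\rho\le a\}$. By analytic continuation, $V$ vanishes outside this cylinder. Let $\psi_n(z)$ be a cutoff equal to $1$ for $|z|\le n$ and to $0$ for $|z|\ge n+1$. Then
$$-4\pi\int\psi_nh_k\,d(\nu-\mu)=\int V\,\Delta(\psi_nh_k)\,dx .$$
The right side tends to $0$, because the $L^1$ norm of $V$ on $\{\rho\le a,\ n\le|z|\le n+1\}$ does.

So $\Phi$ vanishes on the imaginary axis, and by reflection it vanishes identically. However, $h_{j_1}$ is positive for $\rho<1$ and nonpositive for $1\le\rho\le j_2/j_1$. Hence $\Phi(j_1)>0$, a contradiction. ∎

## 3. Constructing open monopoles.

We now prove (i) ⇒ (iii) and Theorem 2(a). We start from the harmonic measure of a cavity closed by two distant caps. We then trade the mass on the caps for positive mass in the wall, and finally make the result homogeneous.

### 3.1 The wall.

Fix $a>j_2/j_1$ and put $d(x)=\operatorname{dist}(x,\Omega)$. Choose $\epsilon<1/25$ so small that the surfaces $\{d=t\}$, $0<t\le2\epsilon$, are smooth normal displacements of $\Sigma$, and that
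$$(a-\epsilon)/r>j_2/j_1,\qquad r=1+2\epsilon .$$

Let $\kappa^2$ be the first Dirichlet eigenvalue of the plane annulus $\mathcal A=\{r\le\rho\le a-\epsilon\}$. The smaller annulus $r\le\rho\le rj_2/j_1$ has first eigenfunction $-J_0(j_1\rho/r)$. By strict domain monotonicity we can therefore fix $k$ with
$$\kappa<k<j_1/r. \tag{4}$$
This is the only use of the threshold.

Take $\Lambda\ge\Lambda_0+3$, put $z_0=\Lambda+2$, and let $b$ be large. **In Sections 3.1–3.4, constants are independent of $b$.** Define
$$s=|z|-b,\qquad \gamma=\gamma(s)=\frac{\epsilon}{1+e^{\alpha s}},\qquad g=\min(d,\gamma),$$
$$D=\{|x|<\Lambda+1\}\cup\{\rho<1+(a-1)\min(1,e^{2-s})\},$$
$$W=D\cap\{d>\gamma\},\qquad W^*=D\cap\{d>0\}.$$
The function $g$ is $1$-Lipschitz. The wall $W$ contains the set
$$W_1=D\cap\{d>\epsilon,\ |z|<z_0+2\},$$
which does not depend on $b$. The sets $W_1$, $W$ and $W^*$ are connected, because the surfaces parallel to $\Sigma$ are. Fix $x_*\in W_1$ with $\rho=1+3\epsilon/2$ and $z=z_0$.

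The capped domain is
$$\Omega_b=\big(\{|x|<\Lambda\}\cup\{\rho<r\}\big)\cap\{|z|<b\}.$$
It contains $x_*$ and the support of $\nu$. Its boundary consists of two caps $\{|z|=b,\ \rho\le r\}$ and a lateral part $\Sigma_b\subset W$.

Let $p$ be admissible. Choose $s_n\ge n+3$ with $\int_{s_n}^\infty p(t+n)e^{-\alpha t}dt\le2^{-n}$, and set
$$\tilde p(s)=3\alpha(s-2)_++\sum_{n\ge1}\int_s^{s+1}p(t+n)\,\chi_{\{t\ge s_n\}}\,dt,\qquad w=e^{\tilde p(s)} .$$
Then $\tilde p$ is continuous and admissible, and $w=1$ for $s\le2$. For each fixed $c$ we have $\tilde p(s)\ge p(s+c)$ when $s$ is large. Moreover $\gamma^{-3}\le Cw$.

Put $\rho_0=\Lambda+a+2$. Let $\mathcal H$ be the space of real harmonic functions on $\{\rho<\rho_0\}$ of at most polynomial growth. We write $\mu\sim\mu'$ if the two measures give the same integral to every $h\in\mathcal H$. They then have the same mass, the same multipole moments, and the same potential for $\rho>\rho_0$.

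### 3.2 A rapidly decreasing fundamental solution.

In this subsection $s=z-b$ ranges over $\mathbb R$, and $T=\{\rho<1+7\gamma(s)\}$.

**Lemma 3.** *Let $q$ be admissible, and extend it by $0$ to $s<0$. For each $x_0=(y_0,b)$ with $|y_0|\le r$, there is a function $\Gamma$ on $T$ such that $\Gamma-|x-x_0|^{-1}$ is harmonic in $T$, is bounded by $C$ for $|s|\le2$, and*
$$|\Gamma|\le Ce^{-s^2-q(s)}\qquad\text{for }|s|\ge1. \tag{5}$$
*The constant is independent of $x_0$.*

*Proof.* Put $t_n=\inf\{t\ge0:q(t)\ge n\}$ for $n\ge1$. Then
$$\sum_n e^{-\alpha t_n}\le\alpha\int_0^\infty q(t)e^{-\alpha t}dt<\infty .$$
Let $\mathcal S=\{\xi=s+it:\ |t|\le1+7\gamma(s)\}$. On this set $\operatorname{Re}e^{\alpha\xi}\ge-7\alpha\epsilon>-\frac12$. So $1+e^{\alpha\xi}$ has positive real part and modulus at least $e^{\alpha s}$. The function
$$K(\xi)=e^{-\xi^2}\prod_n\big[1+e^{1-\alpha t_n}(1+e^{\alpha\xi})\big]^{-1}$$
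is therefore holomorphic and zero-free near $\mathcal S$, and positive on the real axis.

Every bracket has modulus at least $1$, and those with $t_n\le s$ have modulus at least $e$. There are at least $q(s)-1$ of the latter. Hence $|K|\le Ce^{-s^2-q(s)}$ on $\mathcal S$. Set
$$S(\xi)=-1+2\int_{-\infty}^{\xi}K\Big/\int_{-\infty}^{\infty}K .$$
Integrating vertically to the real axis and then along it gives $|S(\xi)-\operatorname{sgn}s|\le Ce^{-s^2-q(s)}$.

Let $e_\varphi=(\cos\varphi,\sin\varphi)$, $\xi=s+i\,y\cdot e_\varphi$ and $\xi_0=i\,y_0\cdot e_\varphi$. For $x\in T$ both points lie in $\mathcal S$, since $r=1+4\gamma(0)$. Define
$$\Gamma(x)=\frac1{|x-x_0|}-\operatorname{Re}\frac1{2\pi}\int_0^{2\pi}\frac{S(\xi)-S(\xi_0)K(\xi)/K(\xi_0)}{\xi-\xi_0}\,d\varphi .$$
The integrand is holomorphic in $\xi$, hence harmonic in $x$, and it is uniformly bounded for $|s|\le2$. The estimate (5) follows from the bounds on $K$ and $S$ and the elementary identity
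$$\frac1{|x-x_0|}=\frac1{2\pi}\int_0^{2\pi}\frac{\operatorname{sgn}s}{\xi-\xi_0}\,d\varphi\qquad(s\ne0).\qquad∎$$

### 3.3 A one-sided estimate.

**Lemma 4.** *Let $b$ be sufficiently large. Suppose that $h\in\mathcal H$ satisfies $h\le w$ on $W$, and put $A=2-h(x_*)\ge1$. Then*
$$\max_{\overline{\Omega_b}}|h|\le CAe^{\kappa b}. \tag{6}$$

*Proof.* The two ends are treated alike, so we write the estimates for $z>0$.

*The thick part of the wall.* On $W\cap\{s<2\}$, the function $u=2-h$ is positive and at least $|h|$. Harnack's inequality in $W_1$ gives $u\le CA$ on $\Sigma_b\cap\{|z|\le z_0+1\}$ and on $\mathcal A\times\{z_0+1\}$.

Let $\phi_1\ge0$ be the first eigenfunction of $\mathcal A$, and set $I(z)=\int_{\mathcal A}u\phi_1\,dy$ for $z_0\le z\le b+1$. By Harnack's inequality, $u$ is comparable to $I(z)$ on $\mathcal A\times\{z\}$. Green's formula, with the outward normal, gives
$$I''=\kappa^2I+\oint_{\partial\mathcal A}u\,\partial_n\phi_1\le\kappa^2I .$$
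Since $I(z_0)\ge0$, comparison on $[z_0,z]$ yields
$$I(z_0+1)\ge I(z)\,\frac{\sinh\kappa}{\sinh\kappa(z-z_0)}\qquad(z\ge z_0+1).$$
Consequently
$$|h|\le CAe^{\kappa b}\quad\text{on }\Sigma_b\text{ and on }\mathcal A\times[z_0+1,b+1]. \tag{7}$$

*The tapering part.* Let $Z=\{1+5\gamma\le\rho\le1+6\gamma,\ z\ge z_0+1\}$. For $s\le0$, this shell is covered by (7).

Take $x\in Z$ at level $s>0$. The function $2w(s+1)-h$ is positive in the part of $W$ below level $s+1$. At level $s'\ge0$ the wall has thickness at least $ce^{-s'}$, and its boundaries have bounded slope. So a Harnack chain of $O(e^s)$ balls runs along the middle of the wall from $\mathcal A\times\{b\}$ to level $s$. Another $O(1+s)$ balls reach $x$, whose distance from $\partial W$ is at least $c\gamma(s)$. Thus
$$|h(x)|\le CAe^{\kappa b}\exp\big(\tilde p(s+1)+C_1e^s\big), \tag{8}$$
with $C_1$ independent of $b$ and $h$.

*The caps.* The function $q(s)=\tilde p(s+2)+C_1e^{s+1}$ is admissible, since $1<\alpha$. Take the kernel $\Gamma$ of Lemma 3 for this $q$, with pole $x_0$ on the upper cap. Let
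$$\psi=\psi_1\big((\rho-1)/\gamma\big)\,\psi_2(z),$$
where $\psi_1$ falls smoothly from $1$ to $0$ on $[5,6]$, and $\psi_2$ rises from $0$ to $1$ on $[z_0+1,z_0+2]$.

The function $E=\Delta(\psi\Gamma)+4\pi\delta_{x_0}$ is supported in the union of $Z$ and the slab $\{z_0+1\le z\le z_0+2,\ \rho\le1+6\gamma\}$. These sets stay at a fixed positive distance from the cap. Differentiating $\psi$, and estimating $\nabla\Gamma$ on balls of radius $c\gamma$, costs at most $C\gamma^{-2}$. Hence
$$|E|\le Ce^{-s^2/2-q(s-1)}.$$
Since $h$ has polynomial growth, integration by parts gives $4\pi h(x_0)=\int hE\,dx$.

Write $h_{\max}$ for the left side of (6). By (7) and (8), the integral over $Z$ is at most $CAe^{\kappa b}$ in modulus. Each point of the slab lies in $\overline{\Omega_b}$ or is covered by (7). Therefore
$$|h(x_0)|\le CAe^{\kappa b}+Ce^{-(b-z_0-2)^2/2}\,h_{\max}.$$
By (7) and the maximum principle, the same bound holds for $h_{\max}$ itself. For large $b$ the last term can be absorbed. ∎

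### 3.4 Positive copies.

Let $\omega_x$ be the harmonic measure of $\Omega_b$ at $x$, and put $\omega=\int\omega_x\,d\nu(x)$. Then $\omega_x\sim\delta_x$ and $\omega\sim\nu$. We need two estimates:
$$\omega(\text{caps})\le Ce^{-kb},\qquad \omega\ge2\eta_0\,\omega_{x_*}, \tag{9}$$
where $\eta_0>0$ is independent of $b$. The second is Harnack's inequality in $\Omega_{z_0+1}$.

For the first, let $v(x)=\omega_x(\text{caps})$, and let $v_0$ be its maximum over $|z|\le z_0$. In the two tubes $z_0\le|z|\le b$, the maximum principle gives
$$v\le\frac{J_0(k\rho)}{J_0(kr)}\Big(e^{-k(b-|z|)}+v_0e^{-k(|z|-z_0)}\Big).$$
Evaluate this at a fixed height where $e^{-k(|z|-z_0)}\le J_0(kr)/2$. The maximum principle between the two sections at that height gives $v_0\le Ce^{-kb}+v_0/2$, as required.

**Removing the caps.** Let $0<\eta'\le\eta\le\eta_0$. By (9),
$$\omega-(\eta+\eta')\,\omega_{x_*}=\omega'+\tau ,$$
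where $\omega'\ge0$ is carried by $\Sigma_b$, and $\tau\ge0$ is carried by the caps and has mass at most $Ce^{-kb}$.

By (4) and (6), we can choose $b$ so large, depending on $\eta$ but not on $\eta'$, that $|\int h\,d\tau|\le\eta A$ for every $h$ as in Lemma 4. For these $h$,
$$\mathcal L(h):=h(x_*)+\eta^{-1}\int h\,d\tau\le h(x_*)+A=2 .$$
By homogeneity, $\mathcal L(h)\le2\sup_{\overline W}(h/w)^+$ for all $h\in\mathcal H$.

The functions $h/w$ form a subspace of $C_0(\overline W)$. By the Hahn–Banach theorem, $\mathcal L$ extends to a linear functional on $C_0(\overline W)$ dominated by $f\mapsto2\sup f^+$. Such a functional is positive and has norm at most $2$. The Riesz theorem therefore gives a positive measure $\mu_1$ on $\overline W$ with
$$\mu_1\sim\delta_{x_*}+\tau/\eta,\qquad\int w\,d\mu_1\le2 .$$

**Filling the wall.** Let $W^\circ$ be either $W$ or $W^*$. For every $x\in W^\circ$ there is a bounded probability density, equivalent to $\delta_{x_*}$ and compactly supported in $W^\circ$, that has a positive lower bound near $x$.

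Indeed, the set of such $x$ is open and contains $x_*$. It is also closed in $W^\circ$. Near a point of this set, the density dominates a multiple of the uniform measure on a small ball, and that mass may be spread over any larger concentric ball compactly contained in $W^\circ$.

Take a countable convex combination of these densities with rapidly decreasing coefficients. We obtain $\lambda\sim\delta_{x_*}$, with density locally bounded below in $W^\circ$ and with $\int(w+g^{-3})\,d\lambda<\infty$. Now set
$$\mu=\omega'+\eta\mu_1+\eta'\lambda .$$
This is a positive measure with
$$\mu\sim\nu,\qquad\int w\,d\mu<\infty. \tag{10}$$

**Choice of parameters.** Given $M$, we can arrange that
$$M\int_{|x'-x|<\epsilon}g^{-3}(x')\,d\mu(x')\le\frac1{800}\qquad\text{for all }x. \tag{11}$$
We make each of the three terms of $\mu$ contribute at most $1/2400$.

- On $\Sigma_b$ we have $g\ge\epsilon/2$. Since $\epsilon/|\,\cdot-x|$ is superharmonic, a ball of radius $\epsilon$ meeting $\Sigma_b$ has $\omega$-measure at most $\epsilon/(\Lambda-\Lambda_0-1)$. So we first choose $\Lambda$ large.
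- On $\overline W$ we have $g^{-3}=\gamma^{-3}\le Cw$. So we next choose $\eta$ small, and then $b$ as above.
- Finally we choose $\lambda$, and then $\eta'$ small.

If $\Omega$ is the straight cylinder, we may omit the two balls from the definitions of $D$ and $\Omega_b$. Everything above remains valid, except that the contribution of $\omega'$ to (11) is now bounded by $8M\epsilon^{-3}$. So (11) holds when $M\le\epsilon^3/19200$.

### 3.5 Homogeneous copies.

We use the following form of partial balayage [6,7]. Let $\sigma\ge0$ be a compactly supported measure, singular with respect to volume. There is a smallest function $u\ge0$ with $\Delta u\le1-\sigma$. For its lower semicontinuous representative, the set $B_\sigma=\{u>0\}$ is bounded and open, and
$$4\pi u=U_\sigma-U_{B_\sigma}. \tag{12}$$

**Lemma 5.** *Let $X\subset\overline D$ be a connected, relatively closed subset of $\mathbb R^3\setminus\overline\Omega$. Let $\mu$ be a probability measure on $X$ with finite moments that gives positive mass to every ball centered on $X$. Suppose (11) holds with $1/400$ in place of $1/800$. Then there is a connected open set $B$ with $\chi_B\sim M\mu$ such that:*

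*(a) each point of $B$ is within $g(x)/5$ of some $x\in X$;*

*(b) every path from $\Omega$ to $X$ meets $B$;*

*(c) $|B\cap\{|z|>\ell\}|\le CM\,\mu\{|z|>\ell-2\}$ for $\ell\ge3$.*

*Proof.* Choose a maximal family of points $x_i\in X$ with $|x_i-x_j|\ge\frac12\min(\delta_i,\delta_j)$, where $\delta_i=g(x_i)/10$. The open balls $\beta_i$ of center $x_i$ and radius $\delta_i$ cover $X$, and they form a locally finite family in $\mathbb R^3\setminus\overline\Omega$.

Since $g$ is $1$-Lipschitz, none of these balls contains another. So two of them can meet only if their boundary spheres meet. As $X$ is connected, the union $Y$ of the spheres is connected. Every path from $\Omega$ to $X$ meets $Y$.

Put $\mu^{(i)}=\big(\chi_{\beta_i}/\sum_j\chi_{\beta_j}\big)\mu$, which is nonzero. Sweep $M\mu^{(i)}$ onto $\partial\beta_i$ with the Poisson kernel. This gives $\sigma_i\sim M\mu^{(i)}$, whose surface density has a positive lower bound.

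Let $\tilde\sigma_i$ be the convolution of $\sigma_i$ with the uniform probability measure on a ball of radius $\delta_i$. It is supported in the closed ball $2\overline{\beta_i}$ of doubled radius. Since $g\le11\delta_i$ on $\beta_i$, its density is at most
$$\frac{3\cdot11^3}{4\pi}\,M\int g^{-3}d\mu^{(i)}\le400\,M\int g^{-3}d\mu^{(i)} .$$
If $x\in2\overline{\beta_i}$, then $\beta_i$ lies within distance $\epsilon$ of $x$. Hence $\sum_i\tilde\sigma_i\le1$.

The functions $v_i=(U_{\sigma_i}-U_{\tilde\sigma_i})/4\pi$ are nonnegative and vanish outside $2\overline{\beta_i}$. The integral of $v_i$ is at most $C$ times the mass of $\sigma_i$.

Apply (12) to $\sigma^n=\sum_{i\le n}\sigma_i$, obtaining $u_n$ and $B_n$. Both $u_{n+1}$ and $\sum_{i\le n}v_i$ are competitors in the definition of $u_n$, so
$$u_n\le u_{n+1},\qquad u_n\le\sum_{i\le n}v_i. \tag{13}$$
Thus the sets $B_n$ increase and lie in the doubled balls. Also $\chi_{B_n}\sim\sigma^n$, since their difference is the Laplacian of the compactly supported function $u_n$. Put $B=\bigcup B_n$. Property (a) follows.

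Suppose $u_n(x)=0$ at a point $x\in\partial\beta_i$ with $i\le n$. A small ball of radius $t$ about $x$ has $\sigma^n$-measure at least $ct^2$, which exceeds its volume. By (12), the mean of $u_n$ over small spheres about $x$ would be negative. This is impossible, so $Y\subset B$, and (b) follows.

A component of $B_n$ missing the support of $\sigma^n$ would carry a positive subharmonic function with zero boundary values. So every component of $B_n$ meets $Y$, and $B$ is connected.

Let $\psi(|z|)$ rise smoothly from $0$ to $1$ on $[\ell-1,\ell]$. Then
$$\int_{B_n}\psi\,dx=\int\psi\,d\sigma^n+\int u_n\,\Delta\psi\,dx .$$
By (13), the right side is at most $CM\mu\{|z|>\ell-2\}$. This proves (c). Dominated convergence now gives $\chi_B\sim M\mu$. ∎

**End of the construction.** Apply Lemma 5 to the measure (10), with $X=\overline{W^\circ}\setminus\overline\Omega$. We obtain a connected body $B$ of volume $M$, disjoint from $\Omega$, with $\chi_B\sim M\nu$. By (10) and (c), its tail is
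$$O\big(e^{-\tilde p(\ell-b-2)}\big)=O\big(e^{-p(\ell)}\big).$$
By (a), we have $1<\rho<1+Ce^{-|z|}$ on $B$ for large $|z|$.

The surface $\{d=2\gamma\}$ lies in $W$. By (b), the component of $\mathbb R^3\setminus\overline B$ containing $\Omega$ is therefore contained in $\{d<2\epsilon\}$. In particular the exterior of $B$ does not meet $\Omega$, and $U_B=MU_\nu$ there by analytic continuation.

If $W^\circ=W^*$, the spheres of $Y$ accumulate at every point of $\Sigma$, so the cavity is exactly $\Omega$. This proves (i) ⇒ (iii).

For the straight cylinder, the variant at the end of Section 3.4 gives $B\subset\{1<\rho<a+\epsilon\}$. Starting from a slightly smaller $a$ proves Theorem 2(a).

### 3.6 Regularity of the boundary.

Take $W^\circ=W$ and $2\epsilon\le\delta$. The set $Y$ is now closed in $\mathbb R^3$. Keep $\mu$ and the balls fixed, and replace $M$ by $t\in(0,M)$. Let $\sigma$ be the total swept measure, normalized to mass one.

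Passing to the limit in (12) gives functions $u^t$, nondecreasing in $t$, and bodies $B^t=\{u^t>0\}\supset Y$ of volume $t$, with
$$4\pi u^t=tU_\sigma-U_{B^t}.$$

We apply Theorem 1.1 of Figalli, Ros-Oton and Serra [8], which in three dimensions reads as follows. Let $u^t\ge0$ solve $\Delta u^t=\chi_{\{u^t>0\}}$ in a ball, and be nondecreasing and continuous in $t$ for the supremum norm. Suppose that, for each $t$ and each compact subset of the boundary sphere on which $u^t>0$, one has $u^{t'}-u^t\ge c(t'-t)$ on that subset for all $t'>t$. Then, for almost every $t$, the free boundary has no singular points.

These hypotheses hold in any ball whose closure misses $Y$. Continuity follows from $|B^{t'}\setminus B^t|=t'-t$. In $B^t$, the nonnegative function $u^{t'}-u^t$ has Laplacian $-(t'-t)\sigma$. It therefore dominates $t'-t$ times the Green potential of $\sigma$ in $B^t$, which is positive and lower semicontinuous.

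Countably many such balls cover $\mathbb R^3\setminus Y$, which contains $\partial B^t$. Near a regular point the free boundary is real analytic [14,15]. Letting $M=1,2,\dots$ completes the proof of Theorem 1. ∎

## 4. Finite bodies.

Fix $\Omega$, $\nu$ and $M$, take $\rho_0$ at least as large as in Section 3, and let $\mathcal C_\ell=\{\rho\le\rho_0,\ |z|\le\ell\}$. Consider probability measures $\mu$ on $\mathcal C_\ell$ with $\mu(\Omega)=0$. Let $n(\mu)$ be the largest order through which the multipole moments of $\mu$ and $\nu$ agree, and put
$$\mathcal E(\mu)=\sup_{x\notin\mathcal C_\ell}|U_\mu(x)-U_\nu(x)| .$$

**Theorem 3.** *For all large $\ell$ the following hold.*

*(a) Every such $\mu$ has $n(\mu)\le C\ell\,e^{\pi\ell/2}$ and $\mathcal E(\mu)\ge\exp(-Ce^{\pi\ell/2})$.*

*(b) There is a connected open set $B_\ell\subset\mathcal C_\ell\setminus\Omega$ of volume $M$ for which $\mu=\chi_{B_\ell}/M$ has*
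$$n(\mu)\ge\ell^{-3}e^{\pi\ell/2},\qquad\mathcal E(\mu)\le\exp\big(-\ell^{-3}e^{\pi\ell/2}\big).$$
*Under the hypotheses of Theorem 2(a), this body can be taken inside $\{1<\rho<a\}$.*

*(c) If $\Omega=\{\rho<1\}$ and $\mu$ is supported in $\{\rho\le j_2/j_1\}$, then $n(\mu)\le C\ell$.*

*Proof of (a).* For $z\ge\ell+1$ we have $N(z)\le C\mathcal E$, so (2) gives the bound on $\mathcal E$.

Both measures lie in $\{|x|\le\ell+1\}$. The multipole expansion therefore gives $|V|\le2\big(\frac{\ell+1}{\ell+2}\big)^n$ for $|x|\ge\ell+2$. Thus $N(z)\le Ce^{-n/(\ell+2)}$ for $z\ge\ell+3$, and (2) gives the bound on $n$.

*Proof of (b).* Take $p(z)=e^{\alpha z}/z^2$ for $z\ge2$, and constant for $z\le2$. Let $\mu$ now be the measure (10), with $W^\circ=W$. Then $\int e^{p(|z|)}d\mu<\infty$, and $\mu\ge c\,dx$ on a fixed ball $\beta$ with closure in $W$. Let $\mu^{\rm out}$ be the part of $\mu$ in $|z|>\ell-2$, and put $n=\lceil\ell^{-3}e^{\alpha\ell}\rceil$.

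For a harmonic polynomial $h$ of degree at most $n$, the Cauchy estimates at the center of $\beta$ give
$$|h(x)|\le(C|z|)^{n+1}\|h\|_{L^1(\beta)}\qquad(x\in\overline D,\ |z|\ge1).$$
When $\ell$ is large, $(n+1)\log(Cz)\le p(z)/2$ for all $z\ge\ell-2$. Hence
$$\Big|\int h\,d\mu^{\rm out}\Big|\le Ce^{-p(\ell-2)/2}\,\|h\|_{L^1(\beta)} .$$
By the Hahn–Banach theorem, there is a density $f_\ell$ on $\beta$ with $|f_\ell|\le Ce^{-p(\ell-2)/2}$ that has the same multipole moments as $\mu^{\rm out}$ through order $n$.

For large $\ell$, the measure $\mu_\ell=\mu-\mu^{\rm out}+f_\ell\,dx$ is positive. It satisfies the hypotheses of Lemma 5 with $X=\overline W\cap\{|z|\le\ell-2\}$. The resulting body $B_\ell$ lies in $\mathcal C_\ell$ and has the required moments. Outside $\mathcal C_\ell$ its potential is $MU_{\mu_\ell}$.

For $\rho>\rho_0$ we have $U_\mu=U_\nu$, so $|U_{\mu_\ell}-U_\nu|\le Ce^{-p(\ell-2)/2}$ there. The remaining points, with $\rho\le\rho_0$ and $|z|>\ell$, are at distance at least $1$ from the support of $\mu_\ell$. At these points Lemma 2, applied to $\mu_\ell$, bounds the error by $Ce^{-\theta p(\ell-\rho_1)/2}$. Altogether $\mathcal E\le C\exp(-c\,\ell^{-2}e^{\alpha\ell})$, which proves (b).

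*Proof of (c).* As in Section 2.3, $\int h_{j_1}\,d(\nu-\mu)\ge c>0$. The homogeneous term of degree $i$ in $h_{j_1}$ is $(j_1|x|)^iP_i(z/|x|)/i!$, where $P_i$ is the Legendre polynomial. So this integral is at most
$$2\sum_{i>n}\frac{\big(j_1(\ell+1)\big)^i}{i!}.$$
If $n\ge2ej_1(\ell+1)$, the last expression is at most $2^{1-n}$. This is a contradiction for large $\ell$. ∎

## 5. Physical considerations.

Take $\nu$ to be the normalized density of the inner test mass. A disturbing point mass at $x$ produces a differential acceleration proportional to $\nabla(U_\mu-U_\nu)(x)$. At distance $t$ from $\mathcal C_\ell$, this gradient is at most $3\mathcal E/t$.

For a bore of radius $R$ and a body of length $L$, the decoupling factor of Ref. [4] is about $\exp(2.405\,L/2R)$. Theorem 3 raises it to
$$\exp\Big(e^{\pi L/4R+O(\log(L/R))}\Big)$$
and shows that no positive distribution does better.

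The threshold comes from a competition between two rates. The mass on a cap decreases at the rate set by the first Dirichlet eigenvalue of the bore. The cost of carrying positive mass along the wall grows at the rate set by the first eigenvalue of the annulus. The two rates coincide when the ratio of the radii is $j_2/j_1$. Only a belt of finite length has to be this thick, after which the wall may taper onto the cylinder.

These are existence results with asymptotic bounds. We have not estimated the constants, so we make no claim about the length at which the gain would matter in an actual instrument. The walls are in general cellular, with sealed voids. When the cavity is prescribed exactly, the cells accumulate on $\Sigma$. The analytic bodies of Section 3.6 avoid this by following $\Sigma$ only within a chosen tolerance. We do not know whether walls without sealed voids can reach the same rate.

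## 6. CONCLUSIONS.

For any cavity with cylindrical ends, any center and any volume, there are exact homogeneous monopoles with doubly exponentially small tails. Condition (1) describes all attainable rates. The same is true when the point mass is replaced by an arbitrary inner body.

Between two coaxial cylinders, the exponent of Connes, Damour and Fayet cannot be improved if the ratio of the radii is at most $j_2/j_1$, and finite bodies can then match multipoles only through an order linear in their length. Above that ratio, the attainable order grows exponentially with the length, at the optimal rate $\pi/4R$.
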